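\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A Short Proof of the Exact Recovery Threshold\\ for Block Models with Geometric Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avrachenkov, Vinay Kumar, and Leskel\"a determined when two communities can be recovered exactly in the Geometric Kernel Block Model, and gave an algorithm that does so in time linear in the number of edges. We give a short proof of both halves of their theorem. Above the threshold, we label the nodes in one sweep around the circle and then correct each label once. The analysis consists of three first moment bounds and a deterministic induction. Below the threshold, independent arcs supply many labellings that are at least as likely as the true one. The only facts about Poisson processes that we need are the product formula and the Mecke equation.
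\end{abstract}

\section{Introduction}

Community detection aims to infer hidden groups of nodes from the links observed between them. In the stochastic block model with logarithmic degrees, exact recovery has a sharp threshold, found by Abbe, Bandeira, and Hall \cite{ABH} and by Mossel, Neeman, and Sly \cite{MNS}. A single-node test explains its location: recovery is possible roughly when every node could be classified if all other labels were revealed.

Abbe, Baccelli, and Sankararaman \cite{ABS} study a spatial version, in which the nodes form an observed Poisson process and only nearby nodes can be linked. They obtain a necessary condition for exact recovery from a second moment count of the nodes that fail the single-node test. Gaudio, Niu, and Wei \cite{GNW} find a matching algorithm. It divides space into blocks, labels one block, passes labels between well-occupied blocks, and finishes with a local refinement. Avrachenkov, Vinay Kumar, and Leskel\"a \cite{AKL} let the link probabilities depend on distance through a kernel. They determine the threshold of this \emph{Geometric Kernel Block Model} (GKBM) on the circle and attain it with a linear-time block algorithm. This is the result that we prove again.

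Later proofs cover more general models. Gaudio and Jin treat all dimensions in \cite{GJ1}, and several communities with general edge weights in \cite{GJ2}. Their algorithms keep the blocks, and the converse in \cite{GJ2} rests on the second moment criterion of \cite{ABS} and Cram\'er's theorem. The work closest to ours is by Hoeneveld, Otto, and Sala \cite{HOS}, who dispense with blocks. They label an initial region by exhaustive search and then process the nodes in an adaptive order. They show that each node has enough information when its turn comes, and they bound the accumulation of errors by conditioning on the history of the algorithm up to a first failure.

The present paper makes three simplifications.
\begin{itemize}
\item \emph{No estimate involves the history of the algorithm.} We call a node weak if the \emph{true} labels of its predecessors give it only a small vote. Given the locations and labels, nodes are weak independently. A deterministic induction shows that only weak nodes are mislabelled.
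\item \emph{One moment computation replaces the geometry.} The $k$th moment of a node's Chernoff bound is an explicit power of $n$. As $k$ grows, the exponent tends to the quantity in the connectivity condition. We therefore need no blocks, occupancy or connectivity lemmas, Poisson tail bounds, or lower bound on the kernel.
\item \emph{The converse is a binomial count.} Independent arcs replace the second moment method, and a symmetry together with Jensen's inequality replaces Cram\'er's theorem.
\end{itemize}

Several ingredients are borrowed. A sweep followed by refinement was used on deterministic rings and lines by Chen, Kamath, Suh, and Tse \cite{CKST}. Our initial statistic and voting weights are those of \cite{AKL}. Tolerating a bounded number of errors in each region comes from \cite{GNW}, and a union bound over tuples of errors appears in \cite{HOS}. Comparison with the vote of the true labels is the usual way to analyse a final refinement \cite{MNS,GNW}; we apply it to the propagation as well. In another spatial model, Bernard and Lachi\`eze-Rey \cite{BL} also control error sets through deterministic inequalities and auxiliary scores. The change of measure in the converse is classical \cite{SGB}.

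Sections~\ref{sec:model} and~\ref{sec:problem} set up the model and the problem, and Section~\ref{sec:results} gives the theorems and the algorithm. The proof occupies Sections~\ref{sec:imp} and~\ref{sec:ach}, and Section~\ref{sec:conc} concludes. Appendix~\ref{app:poisson} states the two Poisson identities. Appendix~\ref{app:block}, on which nothing else depends, applies the same argument to the original algorithm of \cite{AKL}.

\section{Model description}\label{sec:model}

Represent the circle of circumference $n$ by $[0,n)$, with circular distance $\|x-y\|$. The node set $V$ is a Poisson process of intensity $\lambda>0$ on this circle. The labels $\sigma_v\in\{-1,+1\}$, $v\in V$, are independent and uniform. Fix $p,q\in(0,1)$ and a measurable kernel $\phi\colon[0,\infty)\to[0,1]$ of bounded support, and put
\[
Q_{uv}=\phi\Big(\frac{\|u-v\|}{\log n}\Big).
\]
Given $(V,\sigma)$, the edge indicators $A_{uv}=A_{vu}$ are independent over unordered pairs. The law of $A_{uv}$ is
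\[
f^+_{uv}=\operatorname{Ber}(pQ_{uv})\ \text{ if }\sigma_u=\sigma_v,
\qquad
f^-_{uv}=\operatorname{Ber}(qQ_{uv})\ \text{ if }\sigma_u\ne\sigma_v .
\]
This is the model $\operatorname{GKBM}_n(\lambda,\phi,p,q)$. Remark~\ref{rem:ends} covers the values $0$ and $1$ of $p$ and $q$.

\medskip\noindent\textbf{Notation:} We write $\kappa=\sup\{z:\phi(z)\neq0\}$ for the range of the kernel (zero if $\phi\equiv0$), and set $L=\log n$ and $r=\kappa L$. We always take $n>2r+1$. Intervals are read modulo $n$, and $V(B)=V\cap B$. We set $\sgn(0)=+1$. An event holds \emph{with high probability} (whp) if its probability tends to one as $n\to\infty$.

\section{Problem statement}\label{sec:problem}

An estimator $\hat\sigma\in\{-1,+1\}^V$ is computed from $(V,A)$, possibly with independent randomness, and may use the model parameters. The labellings $\sigma$ and $-\sigma$ give the same law to $A$, so we say that $\hat\sigma$ \emph{recovers the communities exactly} if
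\[
\P(\hat\sigma=\pm\sigma)\to1\qquad\text{as }n\to\infty .
\]

\section{Main results}\label{sec:results}

The threshold is expressed through
\[
b(z)=\sqrt{pq}\,\phi(z)+\sqrt{(1-p\phi(z))(1-q\phi(z))},
\qquad
I=I_\phi(p,q)=2\int_0^\infty\big(1-b(z)\big)\,dz .
\]
By the Cauchy--Schwarz inequality $b(z)\le1$, with equality exactly when $p=q$ or $\phi(z)=0$.

\begin{thm}\label{thm:imp}
If $\lambda\kappa<1$ or $\lambda I<1$, then $\P(\hat\sigma=\pm\sigma)\to0$ for every estimator.
\end{thm}

\begin{thm}\label{thm:ach}
If $\lambda\kappa>1$, $\lambda I>1$, and $\phi>0$ almost everywhere on $[0,\kappa]$, then Algorithm~\ref{alg} recovers the communities exactly. Its expected running time is $O(n\log n)$.
\end{thm}

These are the threshold and the running time of \cite[Theorems 4.1 and 4.2]{AKL}. The second of those theorems is phrased for a particular algorithm, with a block length parameter $\chi$ and an occupancy parameter $\delta$. We recover that formulation too.

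\begin{thm}\label{thm:block}
Under the assumptions of Theorem~\ref{thm:ach}, the algorithm of \cite{AKL} recovers the communities exactly for every $0<\chi<\frac{\lambda\kappa-1}{2\lambda}$ and all sufficiently small $\delta>0$.
\end{thm}

The proof in \cite{AKL} also takes $\delta$ sufficiently small, and Remark~\ref{rem:delta} shows that this is necessary.

Algorithm~\ref{alg} uses two statistics. The first is the log-likelihood ratio of a pair,
\[
w_{uv}=\log\frac{f^+_{uv}(A_{uv})}{f^-_{uv}(A_{uv})}
=A_{uv}\log\frac pq+(1-A_{uv})\log\frac{1-pQ_{uv}}{1-qQ_{uv}} .
\]
It vanishes when $\|u-v\|>r$, and $|w_{uv}|\le C:=\max\{|\log\frac pq|,\,|\log\frac{1-p}{1-q}|\}$. The second is a centred count of common neighbours in an arc $W$,
\[
T^W_{uu'}=\sum_{v\in V(W)\setminus\{u,u'\}}\Big(A_{uv}A_{u'v}-\frac{(p+q)^2}{4}\,Q_{uv}Q_{u'v}\Big).
\]

\begin{algorithm}[H]
\caption{Exact recovery by a sweep}\label{alg}
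\begin{algorithmic}[1]
\State Let $W=[0,r]$, choose $u_0\in V(W)$, and set $\tilde\sigma_{u_0}\gets+1$ (give up if $V(W)=\emptyset$)
\For{$u\in V(W)\setminus\{u_0\}$} \Comment{Initialization}
\State $\tilde\sigma_u\gets\sgn T^W_{u_0u}$
\EndFor
\For{$u\in V\setminus W$ in increasing order} \Comment{Propagation}
\State $\tilde\sigma_u\gets\sgn\sum_{v\in V([u-r,u))}w_{uv}\tilde\sigma_v$
\EndFor
\For{$u\in V$} \Comment{Refinement}
\State $\hat\sigma_u\gets\sgn\sum_{v\ne u}w_{uv}\tilde\sigma_v$
\EndFor
\end{algorithmic}
\end{algorithm}

There are no tuning parameters. We count an evaluation of $\phi$ as one operation. Sorting the nodes takes expected time $O(n\log n)$, and the initialization takes $O(\log^2n)$. The other two phases spend constant time on each pair within distance $r$, and there are $\lambda^2nr$ such pairs on average. The total is $O(n\log n)$, which is the order of the expected number of edges.

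Both proofs concern the votes cast by the true labels,
\[
Y_{uv}=\sigma_u\sigma_vw_{uv},\qquad S_u=\sum_{v\ne u}Y_{uv}.
\]
Flipping $\sigma_u$ multiplies the likelihood $\P(A\mid V,\sigma)$ by $e^{-S_u}$. Given $(V,\sigma)$, the $Y_{uv}$ are independent over unordered pairs. With $b_{uv}=b(\|u-v\|/L)$, we have
\begin{equation}\label{eq:b}
\E\big[e^{-Y_{uv}/2}\mid V,\sigma\big]=\sum_{a\in\{0,1\}}\sqrt{f^+_{uv}(a)f^-_{uv}(a)}=b_{uv},
\qquad
\int_0^n(1-b_{uv})\,dv=IL .
\end{equation}

\section{Proof of impossibility}\label{sec:imp}

Let $N$ be the number of labellings whose likelihood is at least that of the true labelling. We show that each of the two conditions in Theorem~\ref{thm:imp} makes $N$ large. In both cases we use that a binomial variable whose mean tends to infinity tends to infinity in probability.

\subsection{Connectivity criterion}

\begin{lem}\label{lem:gap}
If $\lambda\kappa<1$, then $N\to\infty$ in probability.
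\end{lem}

\begin{proof}
Take $\lfloor n/(r+1)\rfloor$ disjoint arcs of length $r+1$. Call an arc good if its initial part of length $r$ is empty and the remaining part contains a node. The arcs are good independently, with probability $n^{-\lambda\kappa}(1-e^{-\lambda})$. So the number $G$ of good arcs is binomial with mean tending to infinity. If $G\ge1$, the empty parts split $V$ into $G$ nonempty groups, and nodes in different groups are almost surely more than $r$ apart. Flipping all labels in a group leaves the likelihood unchanged. Hence $N\ge G$.
\end{proof}

\subsection{Information-theoretic criterion}

\begin{lem}\label{lem:flip}
If $\lambda I<1$, then $N\to\infty$ in probability.
\end{lem}

\begin{proof}
Take $\lfloor n/(2r+1)\rfloor$ disjoint arcs of length $2r+1$. Call an arc good if its central unit interval contains exactly one node $u$, and $S_u\le0$. This depends only on the nodes, labels and edges inside the arc, so the number $G$ of good arcs is binomial. Flipping such a node $u$ does not decrease the likelihood, so $N\ge G$. It suffices to show that an arc is good with probability at least $n^{-\lambda I-o(1)}$.

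The central interval contains exactly one node with probability $\lambda e^{-\lambda}$. Condition on this event, on the location $u$, and on $\sigma_u$, and write $S=S_u$. The other nodes within distance $r$ of $u$ form a Poisson process on a set $D$ of length at most $2r$. Averaging over their labels and edges, the product formula \eqref{eq:prod} gives
\[
\Lambda(t):=\log\E e^{-tS}
=\lambda\int_D\bigg(\sum_a\frac{f^+_{uv}(a)^{1-t}f^-_{uv}(a)^{t}+f^+_{uv}(a)^{t}f^-_{uv}(a)^{1-t}}{2}-1\bigg)dv ,
\]
where $a$ ranges over the values with $f^+_{uv}(a)f^-_{uv}(a)>0$. From this formula, \eqref{eq:b}, and $|w_{uv}|\le C$, we read off
\[
\Lambda(t)=\Lambda(1-t),\qquad \Lambda(\tfrac12)\ge-\lambda IL,\qquad \Lambda''(\tfrac12)\le2\lambda rC^2 .
\]
Define a probability measure by $d\P^*=e^{-S/2-\Lambda(1/2)}\,d\P$. Then $\log\E^*e^{-tS}=\Lambda(\frac12+t)-\Lambda(\frac12)$ is even in $t$. So under $\P^*$ the variable $S$ is symmetric, and $\E^*S^2=\Lambda''(\frac12)$. By symmetry and Jensen's inequality,
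\begin{align*}
\P(S\le0)=e^{\Lambda(1/2)}\,\E^*\big[e^{S/2};\,S\le0\big]
&\ge\tfrac12\,n^{-\lambda I}\,\E^*e^{-|S|/2}\\
&\ge\tfrac12\,n^{-\lambda I}\exp\big(-\tfrac12\sqrt{\E^*S^2}\,\big)
\ge n^{-\lambda I-o(1)} ,
\end{align*}
uniformly in $u$, since $\E^*S^2=O(\log n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:imp}}

Fix $m\ge1$. Given $(V,A)$, the posterior law of $\sigma$ is proportional to the likelihood. If at least $m$ labellings are at least as likely as a given one, then that one has posterior probability at most $1/m$. An estimator names only the two labellings $\pm\hat\sigma$, so
\[
\P(\hat\sigma=\pm\sigma)\le\frac2m+\P(N<m).
\]
Apply Lemma~\ref{lem:gap} or Lemma~\ref{lem:flip}, and let first $n$ and then $m$ tend to infinity.\qed

\section{Analysis of Algorithm~\ref{alg}}\label{sec:ach}

We now assume the hypotheses of Theorem~\ref{thm:ach}. Since $I>0$, we have $p\ne q$, and hence $b<1$ almost everywhere on $[0,\kappa]$. We prove one first moment bound for each phase. None of them involves the estimate $\tilde\sigma$.

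\subsection{Initialization phase}

\begin{lem}\label{lem:init}
Fix $0<\ell\le\kappa$, and let $W$ be an arc of length $\ell L$. Then whp $\sigma_u\sigma_{u'}T^W_{uu'}>0$ for all distinct $u,u'\in V(W)$.
\end{lem}

\begin{proof}
Choose $\varepsilon\in(0,1)$ so that $\{z\in[0,\ell]:\phi(z)<\varepsilon\}$ has measure at most $\ell/8$. For any $x,y\in W$, we then have $Q_{xv}Q_{yv}\ge\varepsilon^2$ for all $v$ in at least half of $W$.

Add nodes at $x$ and $y$, and condition on their labels. Write $\sigma_x\sigma_yT^W_{xy}=\sum_{v\in V(W)}Z_v$, with one term for each summand of $T^W_{xy}$. Given $V$, the $Z_v$ are independent and $|Z_v|\le1$. Averaged over $\sigma_v$, the mean of $A_{xv}A_{yv}$ is $\frac12(p^2+q^2)Q_{xv}Q_{yv}$ if $\sigma_x=\sigma_y$, and $pq\,Q_{xv}Q_{yv}$ otherwise. In both cases $\E Z_v=\frac14(p-q)^2Q_{xv}Q_{yv}$. Hence
\[
\int_W\E Z_v\,dv\ge2t\ell L,\qquad\text{where } t=(p-q)^2\varepsilon^2/16 .
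\]
Since $e^{-z}\le1-z+z^2$ for $|z|\le1$, the product formula \eqref{eq:prod} gives
\[
\P\Big(\sum_vZ_v\le0\Big)\le\E e^{-t\sum_vZ_v}
\le\exp\Big(\lambda\int_W(t^2-t\,\E Z_v)\,dv\Big)\le n^{-\lambda\ell t^2}.
\]
By the Mecke equation \eqref{eq:mecke}, the expected number of failing pairs is at most $(\lambda\ell L)^2n^{-\lambda\ell t^2}\to0$.
\end{proof}

\subsection{Propagation phase}

The vote that $u$ would receive from correctly labelled predecessors is
\[
S_u^-=\sum_{v\in V([u-r,u))}Y_{uv}.
\]
This vote may be small for many nodes. The next lemma says that such nodes do not cluster.

\begin{lem}\label{lem:weak}
There is an integer $k$ such that, for every fixed $K$, whp no arc of length $r$ contains $k$ nodes with $S_u^-\le K$.
\end{lem}

\begin{proof}
For a point $x$ of the circle, let $X_x=\prod_{v\in V([x-r,x))}b_{xv}$. By \eqref{eq:prod},
\[
\E X_x^k=n^{-J_k},\qquad J_k=\lambda\int_0^\kappa\big(1-b(z)^k\big)\,dz .
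\]
Since $b<1$ almost everywhere on $[0,\kappa]$, we have $J_k\uparrow\lambda\kappa>1$ as $k\to\infty$. Fix $k$ with $J_k>1$.

Each pair of nodes enters at most one of the sums $S_u^-$, so these sums are independent given $(V,\sigma)$. For distinct nodes $u_1,\dots,u_k$, Markov's inequality, \eqref{eq:b}, and the inequality of arithmetic and geometric means give
\begin{equation}\label{eq:tuple}
\P\big(S^-_{u_1}\le K,\dots,S^-_{u_k}\le K\mid V,\sigma\big)
\le\prod_{i=1}^ke^{K/2}X_{u_i}
\le\frac{e^{kK/2}}{k}\sum_{i=1}^kX_{u_i}^k .
\end{equation}
Sum this over the tuples with $u_2,\dots,u_k\in(u_1,u_1+r]$ and apply \eqref{eq:mecke}. Adding nodes can only decrease $X_x$. So the expected number of such tuples with all $S^-_{u_i}\le K$ is at most
\[
e^{kK/2}\,\lambda n\,(\lambda r)^{k-1}\,n^{-J_k}\to0 .\qedhere
\]
\end{proof}

\subsection{Refinement phase}

\begin{lem}\label{lem:ref}
For every $K$, we have $\P(S_u\le K\text{ for some }u\in V)\le\lambda e^{K/2}n^{1-\lambda I}$.
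\end{lem}

\begin{proof}
Markov's inequality and \eqref{eq:b} give $\P(S_u\le K\mid V,\sigma)\le e^{K/2}\prod_{v\ne u}b_{uv}$. By \eqref{eq:mecke}, \eqref{eq:prod} and \eqref{eq:b}, the sum of these bounds over $u\in V$ has expectation $\lambda n\,e^{K/2}e^{-\lambda IL}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ach}}

Take $k$ from Lemma~\ref{lem:weak}, and call a node $u$ \emph{weak} if $S_u^-\le4kC$. The arc $W=[0,r]$ contains a node whp. Put $\tau=\sigma_{u_0}\sigma$, so that $Y_{uv}=\tau_u\tau_vw_{uv}$. By the three lemmas, the following hold whp:
\begin{enumerate}
\item[(a)] $\tilde\sigma_u=\tau_u$ for all $u\in V(W)$;
\item[(b)] every arc of length $r$ contains fewer than $k$ weak nodes;
\item[(c)] $S_u>4kC$ for all $u\in V$.
\end{enumerate}
The rest is deterministic. Call $u$ \emph{wrong} if $\tilde\sigma_u\ne\tau_u$. One wrong node changes a vote by at most $2C$.

We claim that every wrong node is weak. By (a), this holds in $W$. Let $u>r$, and suppose that it holds for all earlier nodes. By (b), fewer than $k$ nodes of $[u-r,u)$ are wrong, so
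\[
\tau_u\sum_{v\in V([u-r,u))}w_{uv}\tilde\sigma_v\ge S_u^--2kC .
\]
The right side is positive unless $u$ is weak. This proves the claim by induction.

By the claim and (b), fewer than $2k$ wrong nodes lie within distance $r$ of any node $u$. Now (c) gives
\[
\tau_u\sum_{v\ne u}w_{uv}\tilde\sigma_v\ge S_u-4kC>0 .
\]
Hence $\hat\sigma=\tau$. The running time was bounded in Section~\ref{sec:results}.\qed

\begin{rem}[The case $\lambda I=1$]
Because the margin $K=4kC$ is a constant, Theorem~\ref{thm:ach} remains true when $\lambda I=1$. Only (c) needs a new argument. Add a node at $u$, and change the measure as in Lemma~\ref{lem:flip} with $D=[u-r,u+r]$, so that $e^{\Lambda(1/2)}=1/n$. By \eqref{eq:mecke}, the expected number of nodes violating (c) is $\lambda\,\E^*[e^{S/2};\,S\le K]$. Here $\Lambda$ is $L$ times a fixed smooth function, so under $\P^*$ the variable $S/\sqrt L$ converges in law to a nondegenerate centred normal. The integrand is therefore bounded and tends to zero in probability.
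\end{rem}

\begin{rem}[The values $0$ and $1$ of $p,q$]\label{rem:ends}
The threshold is the same for all $p,q\in[0,1]$. For recovery, first replace each $A_{uv}$, independently, by a Bernoulli variable with mean $\eta Q_{uv}+(1-2\eta)A_{uv}$. The result is a GKBM with parameters $\eta+(1-2\eta)p$ and $\eta+(1-2\eta)q$ in $(0,1)$, which satisfies $\lambda I>1$ for small $\eta>0$ by continuity. For impossibility, $S$ may now equal $+\infty$, and we use the formula for $\Lambda(t)$ only for $0<t<1$. The proof of Lemma~\ref{lem:flip} goes through with $\Lambda''(\frac12)\le12\lambda r$, because $\sqrt{xy}\,\log^2(x/y)\le3$ for $x,y\in(0,1]$.
\end{rem}

\section{Conclusions}\label{sec:conc}

Both conditions for exact recovery in the GKBM come from the product formula applied to the function $b$. The first moment of the two-sided product gives $\lambda I>1$, and a high moment of the one-sided product gives $\lambda\kappa>1$. The fixed order of the sweep relies on the geometry of the circle. In higher dimensions a node can have an empty half-ball behind it even above the threshold, so a more flexible order, such as those of \cite{GNW,HOS}, is needed. It would be interesting to know whether weak nodes can be defined independently of the estimate in that setting too.

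\begin{thebibliography}{99}
\bibitem{ABS} E.~Abbe, F.~Baccelli, and A.~Sankararaman. Community detection on Euclidean random graphs. \emph{Information and Inference}, 10(1):109--160, 2021.
\bibitem{ABH} E.~Abbe, A.~S. Bandeira, and G.~Hall. Exact recovery in the stochastic block model. \emph{IEEE Transactions on Information Theory}, 62(1):471--487, 2016.
\bibitem{AKL} K.~Avrachenkov, B.~R. Vinay Kumar, and L.~Leskel\"a. Community detection on block models with geometric kernels. arXiv:2403.02802, 2024.
\bibitem{BL} R.~Bernard and R.~Lachi\`eze-Rey. Distinguishability and community recovery in the weight-dependent random connection model. arXiv:2611.37625, 2026.
\bibitem{CKST} Y.~Chen, G.~Kamath, C.~Suh, and D.~Tse. Community recovery in graphs with locality. arXiv:1602.03828, 2016.
\bibitem{GJ1} J.~Gaudio and A.~Jin. Exact recovery in the geometric SBM. arXiv:2512.22773, 2025.
\bibitem{GJ2} J.~Gaudio and A.~Jin. Exact recovery in the geometric hidden community model. arXiv:2601.17591, 2026.
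\bibitem{GNW} J.~Gaudio, X.~Niu, and E.~Wei. Exact community recovery in the geometric SBM. In \emph{Proceedings of SODA}, pages 2158--2184, 2024.
\bibitem{HOS} M.~Hoeneveld, M.~Otto, and R.~Sala. Discretization-free exact recovery in geometric community detection. arXiv:2609.01635, 2026.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{MNS} E.~Mossel, J.~Neeman, and A.~Sly. Consistency thresholds for the planted bisection model. \emph{Electronic Journal of Probability}, 21, 2016.
\bibitem{SGB} C.~E. Shannon, R.~G. Gallager, and E.~R. Berlekamp. Lower bounds to error probability for coding on discrete memoryless channels.~I. \emph{Information and Control}, 10(1):65--103, 1967.
\end{thebibliography}

\appendix

\section{Two identities for Poisson processes}\label{app:poisson}

Let $V$ be a Poisson process of intensity $\lambda$ on a set $D$ of finite length. For bounded measurable $g\ge0$, conditioning on $|V|$ gives the \emph{product formula}
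\begin{equation}\label{eq:prod}
\E\prod_{v\in V}g(v)=\exp\Big(\lambda\int_D\big(g(v)-1\big)\,dv\Big).
\end{equation}
The same holds for a product of nonnegative random factors that are independent given $V$ and have conditional means $g(v)$. For measurable $F\ge0$, the \emph{Mecke equation} \cite[Theorem 4.4]{LP} states that
\begin{equation}\label{eq:mecke}
\E\sum_{\substack{u_1,\dots,u_k\in V\\ \text{distinct}}}F(u_1,\dots,u_k,V)
=\lambda^k\int_{D^k}\E F\big(x_1,\dots,x_k,V\cup\{x_1,\dots,x_k\}\big)\,dx_1\cdots dx_k .
\end{equation}

\section{The block algorithm}\label{app:block}

The algorithm of \cite{AKL} cuts the circle into consecutive segments of length $\chi L$, the last possibly shorter. A segment is \emph{occupied} if it holds at least $\delta L$ nodes. Let $B_1,B_2,\dots$ be the occupied segments in order. The nodes of $B_1$ are labelled as in our initialization, with $W=B_1$. Each $u\in V(B_{j+1})$ receives the label $\tilde\sigma_u=\sgn\sum_{v\in V(B_j)}w_{uv}\tilde\sigma_v$, and nodes in unoccupied segments receive $\tilde\sigma_u=0$. The refinement is the same as ours.

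\begin{proof}[Proof of Theorem~\ref{thm:block}]
\emph{Initialization.} Put $g=\lfloor\kappa/\chi\rfloor-1$, so that $\lambda g\chi>\lambda(\kappa-2\chi)>1$. By Markov's inequality and \eqref{eq:prod}, a given run of $g$ full segments holds fewer than $g\delta L$ nodes with probability at most $n^{tg\delta-\lambda g\chi(1-e^{-t})}$, for any $t>0$. The exponent is below $-1$ if $t$ is large and then $\delta$ is small. So whp every such run contains an occupied segment. Then each $B_j\cup B_{j+1}$ lies in an arc of length $r$, and $B_1$ is one of the first $g$ segments. Lemma~\ref{lem:init}, applied to these $g$ segments, shows that whp $\tilde\sigma=\tau:=\sigma_{u_0}\sigma$ on $V(B_1)$.

\emph{Propagation.} Put $\theta=3/\delta$, and fix $k$ with $\lambda e^\theta\int_0^\kappa b(z)^k\,dz\le1$. Call $u\in V(B_{j+1})$ weak if $\sum_{v\in V(B_j)}Y_{uv}\le2kC$. Consider two fixed segments $B$ and $B'$ that lie, in this order, in an arc of length $r$. For $x\in B'$, let $X_x=\prod_{v\in V(B)}b_{xv}$. By \eqref{eq:prod},
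\[
\E\big[X_x^k;\ B\text{ occupied}\big]\le e^{-\theta\delta L}\,\E\prod_{v\in V(B)}e^\theta b_{xv}^k\le n^{-3}\cdot n=n^{-2}.
\]
As in \eqref{eq:tuple}, it follows from \eqref{eq:mecke} that $B$ and $B'$ are consecutive occupied segments with $k$ weak nodes in $B'$ with probability at most $e^{k^2C}(\lambda\chi L)^kn^{-2}$. There are $O(n)$ pairs $(B,B')$, so whp every segment has fewer than $k$ weak nodes. If $B_j$ has fewer than $k$ wrong nodes, then every wrong node of $B_{j+1}$ is weak. By induction, every occupied segment has fewer than $k$ wrong nodes.

\emph{Refinement.} At most $s=2\kappa/\chi+3$ segments meet $[u-r,u+r]$. Each has fewer than $k$ wrong nodes if it is occupied, and fewer than $\delta L$ nodes otherwise. Hence $\tau_u\sum_{v\ne u}w_{uv}\tilde\sigma_v\ge S_u-sC(\delta L+2k)$. By Lemma~\ref{lem:ref}, this is whp positive for all $u$, provided that $sC\delta<2(\lambda I-1)$.
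\end{proof}

\begin{rem}[The size of $\delta$]\label{rem:delta}
The statement in \cite{AKL} displays only the condition
\[
\delta<\lambda\chi\Big(1-\frac{2\chi}{\kappa}\Big)\,h^{-1}\Big(\frac12+\frac1{2\lambda(\kappa-2\chi)}\Big),
\qquad h(x)=x\log x+1-x\quad(0<x<1),
\]
and the proof there then decreases $\delta$ further. The displayed condition alone does not suffice. Take $\lambda=1$, $p=1-q=0.999$, $\chi=0.01$ and $\delta=0.17\chi$. Let $\phi=1$ on $[0,0.6]$, $\phi=1/2000$ on $(0.6,100]$, and $\phi=0$ beyond. Then $\kappa=100$, $I>1.1$, and the displayed condition holds.

By Stirling's formula, a given run of $121$ segments has exactly $\lceil\delta L\rceil-1$ nodes in each segment with probability $n^{-1.21h(0.17)+o(1)}\ge n^{-0.65}$. So whp there are at least $n^{1/3}$ disjoint runs of this kind. Choose a node $u$ in the middle segment of each; it is more than $0.6L$ away from every occupied segment. By a Chernoff bound, whp every node has at most $300L$ nodes within distance $r$.

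Condition on $V$ and on the labels and edges among the nodes of the occupied segments, which determine $\tilde\sigma$. Whatever its label, a chosen node $u$ has no edge to these nodes with probability at least $(1-1/2000)^{300L}\ge n^{-1/6}$, and in that case $\hat\sigma_u$ takes a value fixed by the conditioning. Thus the products $\hat\sigma_u\sigma_u$ are independent, and each takes each sign with probability at least $n^{-1/6}/2$. Both signs occur whp, so exact recovery fails.
\end{rem}

\end{document}
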